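# A linear-time method to find orbits in non-hyperbolic chaotic systems

Claude

*Autonomous unpublished manuscript*

We give a method which finds a periodic orbit from its symbol string and proves that the orbit exists. It applies to every smooth surface diffeomorphism with positive topological entropy and every partition with piecewise smooth boundary. The symbols need not be well ordered, and pruning and homoclinic tangencies are allowed. Once a table has been computed in time polynomial in $n$, a string of length $n$ is treated in time proportional to $n$. For any prescribed $\beta$, this succeeds for all but a fraction $O(n^{-\beta})$ of the saddle cycles with exponents bounded away from zero. A polynomial method without exceptions would imply P = NP.

Cycle expansions express the averages and spectra of a chaotic system through its periodic orbits (cycles) [1]. The cycles are labelled by symbol strings, so the basic numerical task is to pass from a string to the points of the orbit. We consider this task for invertible maps in two dimensions.

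Newton's method and the stabilization methods [2] need starting points and are not aimed at a given string. Interval methods [3] certify cycles and can list all short ones, but we know of no polynomial bound on their cost for a prescribed long cycle.

For the Hénon map, the relaxation of Biham and Wenzel [4] does start from a string. Convergence of such iterations has been proved for parameters where the map is a complete horseshoe [5], and it can fail elsewhere [6].

Hansen [7] proposed a two-dimensional bisection, steered by comparing the symbolic coordinates of a trial point with those of the wanted orbit. It worked well numerically in many systems. It needs a well ordered alphabet and an estimate of the stable and unstable directions, which is delicate near tangencies, and no convergence proof was given.

We remove both requirements and prove a bound on the cost. Our certificates are chains of correctly aligned parallelograms [8], whose sizes vary along the orbit as in the constructions of Katok and Sarig [9]. The main step is to show that almost every cycle returns at short intervals to parallelograms of a fixed size. For measures of maximal entropy, exponential tails for returns to a Pesin block are due to Buzzi, Crovisier and Sarig [10]. We need such tails for the count of cycles, together with control of their distance from the partition boundary.

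Let $f$ be a $C^\infty$ diffeomorphism of a closed surface with topological entropy $h>0$. Let $\Gamma$ be a finite union of compact $C^\infty$ arcs, whose complement is divided into finitely many disjoint open sets $P_s$. A point $x=f^n(x)$ has the string $s_0\cdots s_{n-1}$ if $f^t(x)\in P_{s_t}$. The partition need not be generating.

Fix $0<\chi<h$, and let $\mathrm{Per}_n$ be the set of saddle points of least period $n$ with Lyapunov exponents outside $[-\chi,\chi]$. It has at least $\mathrm{const}\cdot e^{hn}$ elements for all large multiples $n$ of a fixed integer (see [14], Corollary 1.2).

We write all formulas in the plane, with the maximum norm. On a general surface each parallelogram also carries the label of one of finitely many charts, which changes only the constants. We assume that a bound $\Lambda\ge2$ on the first two derivatives of $f^{\pm1}$ is known, and that $f$ and $Df$ can be evaluated in time polynomial in the number of bits. We also assume a polynomial-time test which reports the symbol of a square whenever its distance from $\Gamma$ exceeds its side, and never reports $s$ unless the square lies in $P_s$.

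The method has two integer parameters, $D\ge4$ and $L\ge1$, and we put $\eta=1/D$. A *frame* is a parallelogram $R=z+B[-1,1]^2$, with $B$ invertible and $\|B\|\le1$. It has *height* $m$ if the entries of $z$ and $B$ are multiples of $2^{-m}$. Frames of height $D$ are *base frames*. For two frames let

$$F(v)=B'^{-1}\big(f(z+Bv)-z'\big),\qquad E=B'^{-1}Df(z)B .$$

We write $R\to R'$ if

$$|E_{11}|^{-1},\,|E_{22}|\le1-3\eta,\qquad |F(0)|\le\eta,\qquad |E_{12}|+|E_{21}|+\Lambda\|B'^{-1}\|\,\|B\|^2\le\eta. \tag{1}$$

A sequence of such links is a *chain*, and an orbit *follows* it if $x_t\in R_t$ for each $t$. In finite precision we accept a link only if (1) holds, and always if each inequality holds with a margin $\eta/2$. The calculation consists of the following steps.

- List the frames of height $D+L$ which the test places inside one $P_s$, and label them by $s$. Find the links between them.
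- For each word of length $\ell\le L$ and each pair of base frames $R,R'$, store one chain $R=R_0\to\cdots\to R_\ell=R'$ whose first $\ell$ frames spell the word, if there is one. This is the *table*.
- Given a string, cut it cyclically into words whose table entries join into a closed chain. If this is possible, the string is *accepted*.
- Compute the cycle in this chain by the iteration (2) below.

Below, $C$ and $c$ denote positive constants which depend only on $f$, $\Gamma$ and $\chi$. Operations are counted on machine words of $O(L+\log n)$ bits.

**Theorem 1.** *There is a constant $D_0$ such that (a) and (b) hold for each fixed $D\ge D_0$.*

*(a) The table is built in time $e^{O(L)}$. A string of length $n$ is then accepted or rejected in $O(n)$ operations. If it is accepted, a cycle with this string exists, and all its points are obtained to $p$ bits with $O(np)$ evaluations of $f$.*

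*(b) For $L\le n$, all but at most $Cn\,e^{hn-cL}$ points of $\mathrm{Per}_n$ have an accepted string.*

*(c) No constants need be known for a single string. Running the method with $D=L=4,5,\dots$ halts on the string of every saddle cycle. For each $\beta>0$ it halts in time polynomial in $n$ for all but $O(n^{-\beta}e^{hn})$ points of $\mathrm{Per}_n$.*

The choice $L=\lceil(\beta+1)c^{-1}\ln n\rceil$ in (a) and (b) gives the result announced at the beginning. If strings determine cycles uniquely, as assumed in [7], the output is the wanted cycle. Otherwise it is one of the cycles with that string.

We first show what a chain certifies.

**Lemma 1.** *A closed or bi-infinite chain is followed by exactly one orbit, which is periodic if the chain is closed. The points which follow a finite chain $R_0\to\cdots\to R_\ell$ form a connected component of $R_0\cap f^{-\ell}R_\ell$.*

*Proof.* By (1), $F(v)=(E_{11}v^1,E_{22}v^2)+\varphi(v)$, where $\varphi$ is $\eta$-Lipschitz and $|\varphi|\le2\eta$ on $[-1,1]^2$. Put $x_t=z_t+B_tv_t$. The orbits following the chain are the fixed points, with all $|v_t|\le1$, of

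$$v_t^1\leftarrow\frac{v_{t+1}^1-\varphi_t^1(v_t)}{E_{11,t}},\qquad v_{t+1}^2\leftarrow E_{22,t}\,v_t^2+\varphi_t^2(v_t). \tag{2}$$

The new coordinates are bounded by $1-\eta$, and the map contracts the supremum norm by $1-2\eta$. This proves the first statement.

For a finite chain, hold $v_0^2$ and $v_\ell^1$ fixed in $[-1,1]$. The fixed point depends continuously on these two numbers, so the set in question is compact and connected. At the times $0<t<\ell$ its orbits lie in the interior of $R_t$, so the set is also relatively open. ∎

We can now prove (a). There are $e^{O(D+L)}$ frames and $e^{O(L)}$ words, so a search along each word builds the table in time $e^{O(D+L)}$. An accepted string belongs to a cycle by Lemma 1, and $O(p)$ sweeps of (2), with $p+O(L)$ bits, compute it.

To cut the string, extend it periodically and try each first cut $0\le t_0<\min(L,n)$ and each base frame $R$. Let $Z_t$ be the set of base frames reachable from $R$ by table entries spelling $s_{t_0}\cdots s_{t-1}$. We accept if $R\in Z_{t_0+n}$. Each $Z_t$ is determined by the preceding $L$ sets and $L$ symbols, so this direct search takes time $n\,e^{O(D+L)}$.

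For fixed $D$ the search is a finite automaton with $e^{O(L)}$ states. We store with the table its action on all words of length at most $L$, and a last table entry leading to each reachable frame. After the subwords of length $L$ have been encoded in one pass, each trial takes $O(1+n/L)$ look-ups. All trials together take $O(n)$. Repeating the successful trial symbol by symbol and tracing back gives the chain in $O(n)$ further steps. This proves (a).

For (b) we use three known results.

(I) Strong positive recurrence ([10]; in this form [11], Theorem E). There is $\chi_1>0$ such that for every $\varepsilon>0$ there are $h_0<h$, $K_0$ and a Borel set $\Omega$ with two properties. Every ergodic measure of entropy above $h_0$ gives $\Omega$ mass above $1/2$. The orbit of each point of $\Omega$ has an invariant splitting such that, for $j\in\mathbb Z$ and $k\ge0$,

$$\|Df^k|_{E^s_j}\|,\ \|Df^{-k}|_{E^u_j}\|\le K_0e^{-\chi_1k+\varepsilon|j|/2},\qquad \sin\angle(E^s_j,E^u_j)\ge K_0^{-1}e^{-\varepsilon|j|/2}.$$

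(II) There are finitely many ergodic measures of maximal entropy [12]. For each $\Delta>0$, the points of $\mathrm{Per}_n$ whose orbit measure and exponents are not within $\Delta$ of those of one such measure have exponential growth rate below $h$. Here measures are compared in a fixed metric for weak convergence. This combines results of Liao and Tong ([13], Section 3; [14], Theorem 1.3 and Section 5), which build on [15].

(III) For each $\gamma>0$ the length of $f^{\pm k}(\Gamma)$ is $O(e^{(h+\gamma)k})$ [16]. Let $h^*(\rho)$ be the supremum over $x$ of the entropy of the set of points whose forward orbits stay within $\rho$ of that of $x$. Then $h^*(\rho)\to0$ as $\rho\to0$ [17].

Put $\alpha=\min(\chi_1,h,1)/4$ and $\varepsilon=\alpha/4$. For an orbit with an invariant splitting, let $A_t=Df(x_t)$, and let $\Pi^s_t,\Pi^u_t$ be the projections of the splitting. Its Green function is

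$$G(i,j)=\begin{cases}Df^{\,i-j}(x_j)\,\Pi^s_j,& i\ge j,\\ -Df^{\,i-j}(x_j)\,\Pi^u_j,& i<j.\end{cases}$$

It satisfies

$$G(k+1,j)=A_kG(k,j)+\mathbf 1_{k+1=j},\qquad G(i,k)=G(i,k+1)A_k+\mathbf 1_{i=k}. \tag{3}$$

By (I) there is $K_1$ such that any orbit which is in $\Omega$ at time $t$ has

$$\|G(i,j)\|\le K_1e^{-2\alpha|i-j|+\varepsilon|i-t|}. \tag{4}$$

Along a saddle cycle we measure the local loss of hyperbolicity by

$$g_i=\sup_j\|G(i,j)\|e^{\alpha|i-j|},\qquad \kappa_t=\sup_i g_ie^{-\varepsilon|i-t|}\in[1,\infty].$$

The next lemma holds for any $0<\alpha\le1/4$, with $\varepsilon=\alpha/4$.

**Lemma 2.** *There is $\delta_0>0$, depending on $\Lambda$ and $\alpha$, with the following property. Let $\eta\le\alpha/32$ and $\delta\le\delta_0\eta$. Let $w_t\ge\kappa_t$ be finite and periodic with the cycle, with $e^{-\varepsilon}\le w_{t+1}/w_t\le e^{\varepsilon}$. Then the cycle follows a closed chain satisfying (1) with margin $\eta/2$. The frame $R_t$ lies within $3\delta/w_t$ of $x_t$ and has height $\lceil\log_2(w_t^4/\delta^3)\rceil$.*

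*Proof.* Choose unit vectors $e^s_t,e^u_t$ periodically, and put

$$\sigma^s_t=\sup_{k\ge0}e^{\alpha k/2}|Df^ke^s_t|,\qquad \sigma^u_t=\sup_{k\ge0}e^{\alpha k/2}|Df^{-k}e^u_t|.$$

Let $M_t$ have columns $e^u_t/\sigma^u_t$ and $e^s_t/\sigma^s_t$, so that $\|M_t\|\le2$. The rows of $M_t^{-1}$ have norms $\sigma^u_t\|\Pi^u_t\|$ and $\sigma^s_t\|\Pi^s_t\|$. These are at most $2\kappa_t$, because $\|G(t\pm k,t)\|\le\kappa_te^{-(\alpha-\varepsilon)k}$ and $\|\Pi^u_t\|\le1+\kappa_t$. By the definition of the suprema, $M_{t+1}^{-1}A_tM_t$ is diagonal, with entries of modulus at least $e^{\alpha/2}$ and at most $e^{-\alpha/2}$ respectively.

Take $z_t=x_t$ and $B_t=\delta M_t/w_t$. Then $\|B_t\|\le2\delta/w_t$ and $\|B_t^{-1}\|\le2w_t^2/\delta$. Thus $F(0)=0$, the matrix $E$ is diagonal, and

$$|E_{11}|^{-1},\,|E_{22}|\le e^{-\alpha/4}\le1-4\eta,\qquad \Lambda\|B_{t+1}^{-1}\|\,\|B_t\|^2=O(\delta).$$

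Now round $z_t$ and $B_t$ to the stated height. Their entries change by at most $\delta^3/w_t^4$. Hence $B_t^{-1}$, $E$, $F(0)$ and the frame coordinates of $x_t$ change by $O(\delta)$, and a small $\delta_0$ gives all the claims. ∎

**Lemma 3.** *There is $K_2$ such that all but $Ce^{(h-c)n}$ points of $\mathrm{Per}_n$ have $\min_t\kappa_t\le K_2$.*

*Proof.* By (II) it suffices to exclude a sequence of cycles with $\min_t\kappa_t\to\infty$ whose measures and exponents converge to those of an ergodic measure $\mu$ of entropy $h$. The argument is of the kind used in [10].

Lift the orbit measures to the projective bundle by $E^u$. Any limit is an invariant lift of $\mu$, hence a mixture of the lifts by its two Oseledets directions. The exponent is the integral of a continuous function on this bundle, so its convergence excludes the stable lift. Treating $E^s$ in the same way, we see that the distributions of $(x,E^u,E^s)$ converge to the corresponding distribution for $\mu$.

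By Ruelle's inequality the exponents of $\mu$ have modulus at least $h$. Given $0<\theta<1/4$, we can therefore choose $N$ so that the open conditions

$$\|Df^N|_{E^s}\|,\ \|Df^{-N}|_{E^u}\|<e^{-hN/2},\qquad \sin\angle(E^s,E^u)>1/N$$

fail at a fraction less than $\theta$ of the times, on all late cycles of the sequence. By the Hardy–Littlewood maximal inequality we can choose the time origin so that every interval $[-r,r]$ contains at most $\nu=4\theta(2r+1)$ failures.

Let $i,j\in[-r,r]$. Divide the interval between them into blocks of length $N$, using the one of the $N$ alignments with fewest failing blocks. The failing blocks and the two remainders have total length at most $\nu+2N$. Also, the angle condition holds within $\nu$ steps of $j$, and the sine of the angle changes by at most a factor $\Lambda^4$ per step. Hence

$$\|G(i,j)\|\le C_N\,e^{-h|i-j|/2+C'\theta r},$$

where $C'$ depends only on $f$. Take $r=|i|+|i-j|$ and $C'\theta\le\varepsilon$. This gives $\kappa_0\le C_N$, a contradiction. ∎

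Put $C_\alpha=e^\alpha\sum_{m\in\mathbb Z}e^{-\alpha|m|}$, $K=\max\{2,K_2,K_1(3+C_\alpha)\}$ and $u=\lceil\alpha^{-1}\ln K\rceil$. We call a time *regular* if $\kappa_t\le K$. The following lemma plays the role of Sarig's inverse theorem [9].

**Lemma 4.** *Let $0$ and $\ell$ be regular times of a cycle $x_t$. Let $y_t$ be an orbit with $|y_k-x_k|\le1/(\Lambda\kappa_k)$ for $0\le k<\ell$. If $y_t\in\Omega$ and $2u\le t\le\ell-2u$, then $t$ is regular.*

*Proof.* Let primes refer to $y$. Sum $G'(i,k)G(k,j)-G'(i,k+1)G(k+1,j)$ over $0\le k<\ell$ and use (3). For $0\le i<\ell$ and all $j$ this gives

$$G(i,j)=\mathbf 1_{1\le j\le\ell}\,G'(i,j)+G'(i,0)G(0,j)-G'(i,\ell)G(\ell,j)+\sum_{k=0}^{\ell-1}G'(i,k+1)(A_k-A_k')G(k,j).$$

Multiply by $e^{\alpha|i-j|}$, and use (4) for $G'$ together with $\|A_k-A'_k\|g_k\le1$. We obtain

$$g_i\le K_1e^{\varepsilon|i-t|}\big(1+Ke^{-\alpha i}+Ke^{-\alpha(\ell-i)}+C_\alpha\big).$$

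For $u\le i\le\ell-u$ this is at most $Ke^{\varepsilon|i-t|}$. For $i<u$, regularity of time $0$ gives $g_i\le Ke^{\varepsilon|i|}\le Ke^{\varepsilon|i-t|}$. The case $i>\ell-u$ is symmetric. ∎

We next account for close approaches to $\Gamma$. Put $Q=\lceil2\varepsilon^{-1}\ln\Lambda\rceil$ and $\gamma=h/(144Q)$, and choose $\rho$ with $h^*(\rho)\le\gamma$. A large integer $k_0$ will be fixed in the proof of Lemma 5.

The *depth* $k_i$ is the largest integer $k$ with $\mathrm{dist}(x_i,\Gamma)\le\Lambda^{-2k}$, and is infinite if $x_i\in\Gamma$. If $k_i\ge k_0$, we call the interval $[i-Qk_i,\,i+Qk_i]$ a *shadow*. A time is *good* if it is regular and lies in no shadow. At a good time,

$$w_t:=\max\Big\{\kappa_t,\ \sup_i\frac{e^{-\varepsilon|i-t|}}{\mathrm{dist}(x_i,\Gamma)}\Big\}\le K':=\max\{K,\Lambda^{2k_0+2}\}. \tag{5}$$

For the purpose of counting, we give each cycle with a regular time one closed chain from Lemma 2. Here we use the weights $\kappa_t$, the value $\eta=\alpha/32$, and a fixed $\delta\le\min\{\delta_0\eta,\ \rho/12,\ 1/(3\Lambda)\}$. The frames at regular times have bounded height, so they belong to a fixed finite set.

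A *segment* is a stretch $x_0,\dots,x_\ell$ of such a cycle between two regular times. Its *branch* consists of its two end frames and the component given by Lemma 1. A segment is a *gap* if its ends are consecutive good times, or if it is one period of a cycle without good times.

**Lemma 5.** *The segments of length $\ell$ have at most $Ce^{h\ell}$ different branches. The gaps of length $\ell$ have at most $Ce^{(h-c)\ell}$.*

*Proof.* We may fix the end frames $R,R'$. We also fix a return chain from $R'$ to $R$, taken from the remainder of one cycle on which this pair occurs. Its length $q$ is bounded, since there are finitely many pairs.

Take $N$ segments with different branches, and close their chains by the return chain. By Lemma 1, every bi-infinite concatenation of these loops is followed by an orbit, and the $N$ components are disjoint compact sets. The starting points of these orbits therefore form a compact set $Y_0$ on which $f^{\ell+q}$ has the full $N$-shift as a factor. The union $Y$ of the iterates of $Y_0$ is compact and invariant, and

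$$\ln N\le(\ell+q)\,h_{\rm top}(f|_Y). \tag{6}$$

This proves the first bound. For the second we may assume that $\ell$ is large, and we count two kinds of gaps separately.

*Gaps in which shadows cover fewer than $\ell/4$ times.* Such a gap has at most $\ell/4+2$ regular times. By Lemma 4, an orbit of $Y$ visits $\Omega$ at most $\ell/4+4u+q+2$ times in each loop. No ergodic measure on $Y$ can then give $\Omega$ mass above $1/2$. By (I) and the variational principle, $h_{\rm top}(f|_Y)\le h_0$, and (6) gives the bound.

*Gaps in which shadows cover at least $\ell/4$ times.* If the ends are good, every shadow which meets the gap lies inside it. For a cycle without good times we regard time as a circle, and reduce all depths to at most $\lfloor(\ell-1)/(2Q)\rfloor$. The shadows then still cover a quarter of the circle.

In both cases Vitali's lemma gives disjoint shadows of total length at least $\ell/12$. Each has length at most $3Qk_i$, so

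$$\sum k_i\ge\ell/(36Q). \tag{7}$$

The *windows* $[i-k_i,\,i+k_i]$ of these shadows are disjoint, and there are at most $\ell/(2k_0)$ of them.

We sort the gaps into classes whose members stay within $\rho/2$ of each other. On an interval of $m$ times outside the windows, $Ce^{(h+\gamma)m}$ classes suffice, by the definition of entropy.

A window of depth $k$ contains $2k+1$ times but needs only $Ce^{(h+\gamma)k}$ classes. To see this, cut $\Gamma$ into arcs $J$ with

$$\sum_{|j|\le k}\mathrm{length}(f^jJ)\le\rho/4 .$$

By (III), $Ce^{(h+\gamma)k}$ arcs suffice: on a curve, the numbers of cuts needed for the past and for the future add. Throughout the window, the orbit stays within $\Lambda^{-k}$ of the orbit of a point of some arc $J$. If $\Lambda^{-k_0}\le\rho/8$, the arcs therefore define suitable classes.

The constants in these two estimates do not depend on $k_0$. We take $k_0$ so large that the number of ways to place the windows, times the product of these constants, is at most $Ce^{\gamma\ell}$. By (7), the number of classes is at most

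$$C\exp\Big[(h+2\gamma)\ell-h\sum k_i\Big]\le Ce^{(h-2\gamma)\ell}.$$

Now build $Y_0$ from the gaps of one class. All its orbits stay within $\rho/2+6\delta\le\rho$ of each other, so $h_{\rm top}(f|_Y)\le h^*(\rho)\le\gamma$. By (6) each class has at most $Ce^{\gamma\ell}$ branches, and the total is at most $Ce^{(h-\gamma)\ell}$. ∎

We now prove (b). Suppose first that a cycle has good times at intervals of at most $L$. Apply Lemma 2 with the weights (5), $\eta=1/D$ and $\delta=\delta_0/D$. At good times the heights are at most $1+\log_2(K'^4D^3/\delta_0^3)$, which is at most $D$ once $D\ge D_0$. At other times they exceed this bound by at most $4\varepsilon L/\ln2\le L$. Each frame lies within $3\delta\,\mathrm{dist}(x_t,\Gamma)$ of $x_t$, so it receives the correct label. The words between consecutive good times thus have table entries which join into a closed chain, and the string is accepted.

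It remains to count the other points of $\mathrm{Per}_n$. By Lemma 1, a cycle cut into segments is determined by their branches. Choosing the time origin costs a factor of at most $n$.

- Cycles without a regular time contribute at most $Ce^{(h-c)n}$, by Lemma 3.
- Cycles with a regular time but no good time contribute at most $Cne^{(h-c)n}$, by Lemma 5.
- Every remaining cycle consists of a gap of length $\ell>L$ and a possibly empty segment of length $n-\ell$. By Lemma 5 these contribute at most
$$Cn\sum_{\ell>L}e^{(h-c)\ell}e^{h(n-\ell)}\le Cn\,e^{hn-cL}.$$

Since $L\le n$, this proves (b), with constants independent of $D$.

For (c) we use the direct search, so that stage $D=L=m$ costs $n\,e^{O(m)}$. By (b), a stage $m=O(\log n)$ accepts the strings of all but $O(n^{-\beta}e^{hn})$ points. For an arbitrary saddle cycle avoiding $\Gamma$, apply Lemma 2 with $\alpha$ smaller than the moduli of its exponents and with a large constant weight. For large $D$ all its frames are labelled base frames, so its string is accepted. This completes the proof of Theorem 1.

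As an application we take the Hénon map

$$x_{t+1}=1-ax_t^2+bx_{t-1},\qquad a>0,\ b\ne0, \tag{8}$$

with the symbol given by the sign of $x_t$ or by any other piecewise smooth partition. We only have to place its bounded orbits in a closed surface without adding entropy.

Choose $r$ with $ar^2>1+(1+|b|)(r+1)$. All bounded orbits of (8) have $|x_t|<r$. Replace (8) by $x_{t+1}=U(x_t)+W(x_{t-1})$. Here $U$ is smooth, equals $1-ax^2$ for $|x|\le r$, is nonincreasing in $|x|$, and equals $-H$ for $|x|\ge r+1$. The function $W$ is a diffeomorphism of the line, equal to $bx$ for $|x|\le r+1$, with $|W'|\le1/4$ for $|x|\ge r+2$.

For large $H$ the rectangle $|x_{t-1}|\le3H$, $|x_t|\le2H$ is mapped into its interior. The map therefore extends to a diffeomorphism of the sphere whose only recurrent point outside the rectangle is a source. Inside, $|x_t|\ge r+1$ implies $x_{t+1}\le-H/4+O(1)<-(r+2)$, and the orbit then converges to a sink. An orbit with $|x_t|<r+1$ for all $t$ has $|x_t|<r$ by the choice of $r$, so it obeys (8).

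The extension thus has the same entropy and the same saddle cycles as the set of bounded orbits of (8). We give the outside of the square $|x_{t-1}|,|x_t|<r$ an extra symbol and list no frames there. Theorem 1 then holds for every map (8) with positive entropy and polynomial-time computable parameters. This includes $a=1.4$, $b=0.3$, where there is a transverse homoclinic point [18].

Finally we show that the exceptional strings cannot be removed in general. We use Moore's embedding of Turing machines in smooth maps [19].

**Theorem 2.** *There are a map of the sphere, a partition and a $\chi$ satisfying all our assumptions for which it is NP-hard to distinguish the strings of points of $\mathrm{Per}_n$ from strings which belong to no cycle.*

*Proof.* Let $X={\vdash}\,wy$ consist of a marker, a Boolean formula $w$, and an assignment $y$ written with two special letters. By the synchronization theorem of [20], there is a reversible one-tape machine $V$ which appends to $X$ a separator and the truth value of $w$ at $y$. It halts on its starting cell, after a polynomial time $T$ which depends only on the length of $X$. Reversibility means that the new state determines the direction of the move, and that the new state and written letter determine the transition. We delete the transitions out of the final state, which are the only ones into the initial state.

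Add a letter $\dashv$ and four states, all of which leave the tape unchanged. State 1 moves right until it reads $\vdash$. State 2 continues right until $\dashv$, and state 3 returns to $\vdash$. State 4 is entered by one more step to the left, and it starts $V$ by stepping back onto $\vdash$. The final state of $V$, on reading $\vdash$, moves right into state 1. The machine remains reversible, since states 1, 2 and 3 are entered on markers on which they do not loop.

Give each state its own unit square. Encode the two halves of the tape as the two coordinates, using the odd digits of an odd base $d$. Each transition is then affine on finitely many rectangles, with derivative $\mathrm{diag}(d^{\pm1},d^{\mp1})$. The rectangles are disjoint, and by reversibility so are their images. An orbit which stays in the rectangles describes a run of the machine.

To extend this map, shrink the rectangles, carry them to their targets and expand them. Dividing the motion into small steps gives a finite composition of maps $z\mapsto z+\psi(z)(Az+z_0)$, with rational $A,z_0$ and standard bump functions $\psi$. The result is a polynomial-time computable $C^\infty$ diffeomorphism of the sphere. State 1 alone gives a horseshoe, so $h>0$.

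Label the rectangles of states 1–4 by the state and the scanned letter, without distinguishing the two assignment letters. All rectangles of $V$ share one further label, and the outside gets another.

Consider a tape block made of $T$ blanks, $X$, $T$ blanks and $\dashv$. Let $S(w)$ be the string of one passage through this block, with the appended truth value set to "true". It does not depend on $y$ and is computable in polynomial time.

If a cycle has the string $S(w)$, the sweeps show that $V$ received a well formed input and returned "true". Hence $w$ is satisfiable. Conversely, let $y$ satisfy $w$. A tape with repeated input blocks to the right and repeated output blocks to the left gives a cycle with the primitive string $S(w)$. The head advances by at least a fifth of the period, so the exponents have modulus at least $(\ln d)/5$. Any $\chi<\min\{h,(\ln d)/5\}$ will do. ∎

Lemmas 1 and 2 use the map only near the orbit, so they also apply to billiards and to Poincaré maps of flows away from their singularities. On a compact uniformly hyperbolic repeller which avoids $\Gamma$, such as that of three well separated disks, the weights are bounded for small $\alpha$. One table with $L=1$ then accepts the string of every cycle.

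The count in Theorem 1(b) uses smoothness on the whole surface, and we have not proved it for the pruned billiards and singular systems treated numerically in [7]. We have also not estimated $D_0$ or the degree of the polynomial bounds, which may be large, and we report no implementation.

[1] P. Cvitanović, Phys. Rev. Lett. **61**, 2729 (1988).

[2] P. Schmelcher and F. K. Diakonos, Phys. Rev. Lett. **78**, 4733 (1997); R. L. Davidchack and Y.-C. Lai, Phys. Rev. E **60**, 6172 (1999).

[3] Z. Galias, Int. J. Bifurcation Chaos **11**, 2427 (2001); Z. Galias and W. Tucker, ibid. **21**, 551 (2011).

[4] O. Biham and W. Wenzel, Phys. Rev. Lett. **63**, 819 (1989).

[5] D. Sterling and J. D. Meiss, Phys. Lett. A **241**, 46 (1998); P. Mummert, Nonlinearity **21**, 2887 (2008).

[6] P. Grassberger, H. Kantz and U. Moenig, J. Phys. A **22**, 5217 (1989).

[7] K. T. Hansen, *Alternative method to find orbits in chaotic systems*, Phys. Rev. E **52**, 2388 (1995).

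[8] R. Easton, J. Differential Equations **17**, 96 (1975); P. Zgliczyński, ibid. **246**, 1774 (2009).

[9] A. Katok, Publ. Math. IHÉS **51**, 137 (1980); O. Sarig, J. Amer. Math. Soc. **26**, 341 (2013).

[10] J. Buzzi, S. Crovisier and O. Sarig, *Strong positive recurrence and exponential mixing for diffeomorphisms*, arXiv:2501.07455.

[11] D. Burguet, C. Luo and D. Yang, *Effective SPR property for surface diffeomorphisms and three-dimensional vector fields*, arXiv:2512.03515.

[12] J. Buzzi, S. Crovisier and O. Sarig, Ann. of Math. **195**, 421 (2022).

[13] G. Liao and Y. Tong, *A prime orbit theorem for smooth surface diffeomorphisms*, arXiv:2608.10971.

[14] G. Liao and Y. Tong, *Periodic orbit asymptotics and dynamical zeta functions for smooth surface diffeomorphisms*, arXiv:2611.30294.

[15] D. Burguet, *Periodic expansiveness of smooth surface diffeomorphisms and applications*, arXiv:1705.08832.

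[16] Y. Yomdin, Israel J. Math. **57**, 285 (1987).

[17] J. Buzzi, Israel J. Math. **100**, 125 (1997).

[18] M. Misiurewicz and B. Szewc, Commun. Math. Phys. **75**, 285 (1980).

[19] C. Moore, Nonlinearity **4**, 199 (1991).

[20] E. Bernstein and U. Vazirani, SIAM J. Comput. **26**, 1411 (1997).
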